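\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Exact Auditability Indices of\\ DA-Representable Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The auditability index of Grigoryan and M\"oller counts the participants whose reports must be pooled to expose a deviation from an allocation mechanism. They characterize when a mechanism represented by Deferred Acceptance (DA) has index two. We determine the exact worst-case index of every such mechanism. All values from two to the market size $N$ occur. For mechanisms that treat all objects alike, we also characterize the index at every problem. Without this symmetry, recognizing an index of three is already coNP-hard. In a uniformly random market, the index of DA falls short of $N$ by a term that is bounded in probability.
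\end{abstract}

\section{Introduction}

A family in a centralized school match sees its own application and its own seat, and little else. To prove that the announced rule was not followed, it must combine its records with those of other families. \citet{GM} measure how many records are needed. The \textbf{auditability index} of a mechanism at a problem is the least $k$ such that every wrong allocation is exposed by the reports and assignments of at most $k$ individuals. The \textbf{worst-case index} is the maximum over problems.

Their main theorem on priority-based allocation concerns \emph{DA-representable} mechanisms, which run Deferred Acceptance (DA) after adjusting priorities in response to reported rankings. It says that the index at a problem is two exactly when every other stable allocation is ``sufficiently undesirable'' for some pair, and that the worst-case index is two exactly when this holds at all problems. The theorem thus separates the value two from the rest, and its worst-case part does not identify the mechanisms that qualify. We ask for the index itself.

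Our main result gives the exact worst-case index of every DA-representable mechanism (Theorem~\ref{thm:worst}). We first show that under any such mechanism each object divides the positions of a ranking into \emph{tiers}, and orders individuals first by tier and then by score. The index can be read from the tiers. Let $a$ be the first position such that two objects have $a,a+1$ in one tier, or some object has $a,a+1,a+2$ in one tier. If there is no such position, the index is two. Otherwise it is $N-a+1$ or $N-a$, and an explicit condition decides which. In particular, we obtain a list of all DA-representable mechanisms with index two (Proposition~\ref{prop:two}).

We then turn to a fixed problem. When all objects use the same tiers, as under DA, Immediate Acceptance (IA) and the Chinese parallel mechanisms, we give a simple test for whether a group of any size detects a deviation (Theorem~\ref{thm:common}). For these mechanisms, this extends the characterization of index two to every value of the index. One would like such a test for the whole class, but none exists unless $\mathrm P=\mathrm{NP}$: with object-specific tiers, the question is coNP-hard already for groups of three (Theorem~\ref{thm:hard}).

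Finally, we apply the test to uniformly random problems. \citet[Proposition 14]{GM} state that the index of DA is at least $(1-\epsilon)\sqrt N\ln N$ with high probability. We show that it is $N$ minus a term that is bounded in probability (Theorem~\ref{thm:random}). A typical problem is therefore almost as hard to audit as the worst one.

Section~\ref{sec:lit} reviews related work and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:worst} and~\ref{sec:specific} treat the worst-case and the problem-specific index. Section~\ref{sec:end} concludes. The longer proofs are collected in the Appendix.

\section{Related Literature}\label{sec:lit}

The closest work is \citet{GM}, whose model we use; see also \citet{GMpp}. Besides the theorem described above (their Theorem 1), they show that IA has worst-case index two, and that all other application-rejection mechanisms of \citet{CK} have worst-case index $N$. They also give a sufficient condition for DA to have a large index at a problem (their Proposition 13), and they leave the computational complexity of auditing open. Our constructions build on one of their ideas: an individual outside the group can account for a rejection by claiming an object with a score between those of two members.

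Other studies ask what a single participant can detect. \citet{AL} introduce credibility and innocent explanations for auctions. \citet{Mo} and \citet{SX} study related notions in matching, and \citet{HR} and \citet{GT} study the information needed to verify a match. These papers do not compute the size of detecting groups.

Partitions of preference ranks appear in \citet{CK} and \citet{AP}, and schools that differ in their use of ranks appear in \citet{PS}. Here the partitions are derived from the axioms of \citet{GM}. Lemma~\ref{lem:cycle} is a standard fact about rotations \citep{IL} and stable improvement cycles \citep{EE}. Our coNP-hardness proof passes through an interval covering problem of the kind studied by \citet{Ar}. For random problems we use the representation by uniform variables, and the method of summing over all stable allocations, from \citet{Kn} and \citet{P89,P92}.

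\section{The Model}\label{sec:model}

\subsection{Preliminaries}

There are $N\geq3$ individuals and $N$ objects. Individual $i$ reports $\theta_i=(P_i,r_i)$, where $P_i$ is a strict ranking of the objects and $r_{io}\in\mathbb R$ is her score at object $o$. Position $1$ of a ranking is the best. A \textbf{problem} $\theta=(P,r)$ is a profile of reports with no tied scores at any object. An allocation $\omega$ is a bijection from individuals to objects, and a mechanism $\varphi$ maps problems to allocations.

A \textbf{deviation} at $\theta$ is an allocation $\omega\neq\varphi(\theta)$. A group $I$ \textbf{detects} it if no problem $\theta'$ with $\theta'_I=\theta_I$ has $\varphi(\theta')(i)=\omega(i)$ for all $i\in I$. Let $d(\omega,\theta)$ be the size of a smallest detecting group. The two indices are
\[
\#\varphi^\theta=\max_{\omega\neq\varphi(\theta)}d(\omega,\theta),
\qquad
\#\varphi=\max_\theta\#\varphi^\theta .
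\]

Write $DA$ for the individual-proposing algorithm of \citet{GS}. Let $\tau$ map each problem to a profile of modified scores without ties. We say that $i$ \emph{beats} $j$ at $o$, or has higher \emph{priority} there, if $\tau_{io}(\theta)>\tau_{jo}(\theta)$.

\begin{definition}[\citealp{GM}]
A mechanism is \textbf{DA-representable} if $\varphi(\theta)=DA(P,\tau(\theta))$ for a map $\tau$ that satisfies the following for all $i,j,o$.
\begin{itemize}
\item \textbf{Independence of Irrelevant Alternatives.} Whether $i$ beats $j$ at $o$ depends only on the positions of $o$ in $P_i$ and $P_j$ and on the sign of $r_{io}-r_{jo}$.
\item \textbf{Monotonicity.} If $i$ beats $j$ at $o$ in $(P,r)$, she also does in any $(P',r')$ in which $o$ has a weakly better position for $i$ and a weakly worse position for $j$, and in which $r'_{io}>r'_{jo}$ if $r_{io}>r_{jo}$.
\item \textbf{Equal Treatment.} If $i$ and $j$ put $o$ in the same position and $r_{io}>r_{jo}$, then $i$ beats $j$ at $o$.
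\end{itemize}
\end{definition}

\subsection{Tiers}

\begin{lemma}\label{lem:tiers}
A map $\tau$ satisfies the three axioms if and only if each object $o$ has a partition of $\{1,\dots,N\}$ into intervals, called its \textbf{tiers}, with the following property: $i$ beats $j$ at $o$ exactly when $i$ ranks $o$ in an earlier tier than $j$ does, or in the same tier and with $r_{io}>r_{jo}$.
\end{lemma}

\begin{proof}
Priorities of this form clearly satisfy the axioms. For the converse, fix $o$. By equal treatment and monotonicity, a weakly better position together with a higher score always wins. For $p<q$, let $D_{ij}(p,q)$ be the statement that $i$ at position $p$ beats $j$ at position $q$ when $i$ has the lower score. It is well defined by the first axiom.

Suppose $D_{ij}(p,q)$ holds, and give a third individual $k$ a score between those of $i$ and $j$. Placing $k$ at position $q$ shows $D_{ik}(p,q)$, by transitivity. Placing her at position $p$ shows $D_{kj}(p,q)$. Such replacements connect all ordered pairs of individuals, so we may drop the subscripts.

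End a tier at position $l$ whenever $D(l,l+1)$ holds. If $p<q$ lie in different tiers, monotonicity gives $D(p,q)$. If they lie in one tier, then $D(p,q)$ fails, by induction on $q-p$. Indeed, for $q-p\geq2$, place three individuals with increasing scores at positions $p$, $q-1$ and $q$. The second beats the first and the third beats the second, so the third beats the first.
\end{proof}

From now on $\varphi$ is DA-representable and is described by its tiers. Under DA each object has one tier, and under IA all tiers are singletons. Under the application-rejection mechanism $AR_e$, all tiers but possibly the last have length $e$.

\subsection{Explanations}

Fix an allocation $\omega$ and let $h(o)=\omega^{-1}(o)$ be the \textbf{holder} of $o$. An individual \textbf{envies} the objects that she ranks above her own. Her \textbf{list} is her ranking down to and including her own object. We call $\omega$ \textbf{stable} if each holder beats everyone who envies her object. Thus stability always refers to the modified priorities. By \citet{GS}, $\varphi(\theta)$ is stable, and everyone weakly prefers it to any other stable allocation.

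The \textbf{runner-up} of an envied object is the individual with the highest priority among those who envy it. Let $G$ be the graph on the objects with an arrow from each envied object to the object held by its runner-up. The \textbf{path} of an object is obtained by following arrows. It either ends at an unenvied object or runs into a cycle. Note that an object on a cycle is envied, and that its holder envies another object on that cycle.

\begin{lemma}\label{lem:cycle}
$\varphi(\theta)=\omega$ if and only if $\omega$ is stable and $G$ has no cycle.
\end{lemma}

\begin{proof}
Let $\omega$ be stable and let $\mu=\varphi(\theta)$. If $G$ has a cycle, give each object on it to its runner-up. The individuals who move gain. The result is stable, since whoever envies an object afterwards also envied it before. Hence $\omega\neq\mu$.

Conversely, suppose $S=\{i:\mu(i)\neq\omega(i)\}$ is nonempty. Each $o\in\mu(S)=\omega(S)$ is envied at $\omega$ by $\mu^{-1}(o)$. Its runner-up lies in $S$, since otherwise she would envy $o$ at $\mu$ and beat $\mu^{-1}(o)$. So every object of $\omega(S)$ has an arrow into $\omega(S)$, and there is a cycle.
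\end{proof}

An \textbf{explanation} of $\omega$ for a group $I$ is a problem $\theta'$ with $\theta'_I=\theta_I$ at which $\omega$ is stable and its graph has no cycle. Parts (ii) and (iii) of the next lemma are also observed by \citet{GM}.

\begin{lemma}\label{lem:explain}
Let $\omega$ be a deviation. (i) A group detects $\omega$ if and only if it has no explanation. (ii) No single individual detects $\omega$. (iii) If $\omega$ is not stable, then some pair detects it.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:tiers}, $\varphi$ ignores names. So if some reports of the others give each $i\in I$ the object $\omega(i)$, a permutation of those reports yields exactly $\omega$. Now apply Lemma~\ref{lem:cycle}. (ii) Let everyone else rank her own object first and have the highest score there. This is an explanation. (iii) Take a holder and an individual who envies her object and beats her. Their two reports alone make $\omega$ unstable.
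\end{proof}

It follows that
\begin{equation}\label{eq:index}
\#\varphi^\theta=\max\big(\{2\}\cup\{d(\omega,\theta):\omega\text{ is a stable deviation}\}\big).
\end{equation}
An individual is \textbf{essential} for a deviation if the other $N-1$ individuals have an explanation. She then belongs to every detecting group.

\section{Worst-Case Auditability}\label{sec:worst}

For $p<q$, let $F(p,q)$ be the set of objects that have positions $p,\dots,q$ in a single tier. It is empty if $q>N$.

\begin{definition}
A position $l$ is \textbf{critical} if $|F(l,l+1)|\geq2$ or $F(l,l+2)\neq\emptyset$. If $a$ is the first critical position, a \textbf{ladder} is a sequence of distinct objects $x_a,\dots,x_m,y$, where $m=a$ or $a<m\leq N-3$, such that
\[
x_l\in F(l,m+1)\ \text{ for } a\leq l\leq m,\qquad y\in F(m,m+1).
\]
\end{definition}

A ladder with $m=a$ is just a pair of objects in $F(a,a+1)$. The following is our main result.

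\begin{theorem}\label{thm:worst}
Let $\varphi$ be any DA-representable mechanism. If no position is critical, then $\#\varphi=2$. Otherwise, with $a$ the first critical position,
\[
\#\varphi=
\begin{cases}
N-a+1 & \text{if there is a ladder,}\\
N-a & \text{if there is none.}
\end{cases}
\]
\end{theorem}

The idea is as follows. A stable deviation has a cycle, and a group must rule out that someone outside it is the runner-up of an object on that cycle. Suppose a member was turned down by an object near the top of her list. The holder of that object must then rank it early as well. Usually this leaves the holder no room to envy an object on the cycle, so her report is not needed. The formula counts the individuals who can always be dismissed in this way.

We first draw the explicit form of the worst-case part of Theorem 1 of \citet{GM}.

\begin{proposition}\label{prop:two}
$\#\varphi=2$ if and only if $|F(l,l+1)|\leq1$ for all $l\leq N-2$ and $F(l,l+2)=\emptyset$ for all $l\leq N-3$.
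\end{proposition}

\begin{proof}
If no position is critical or $a=N-1$, both sides hold. If $a\leq N-3$, both fail. If $a=N-2$, a ladder must have $m=a$, so both sides are equivalent to $|F(a,a+1)|\leq1$.
\end{proof}

For instance, IA keeps its index of two if one object merges its first two tiers. If two objects do so, the index jumps to $N$.

We say that $\varphi$ has \textbf{common tiers} if all objects use the same partition. In a \emph{first-preference-first} mechanism \citep{PS}, some objects have one tier and the rest have singleton tiers.

\begin{proposition}
(i) If $\varphi$ has common tiers that begin with exactly $k$ singletons, then $\#\varphi=\max\{2,N-k\}$. Hence every value in $\{2,\dots,N\}$ occurs. (ii) A first-preference-first mechanism has worst-case index $2$, $N-1$ or $N$ according as zero, one, or at least two objects have one tier.
\end{proposition}

\begin{proof}
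(i) If $k=N$, no position is critical. Otherwise $a=k+1$, and any two objects form a ladder. (ii) With no such object the mechanism is IA. With one, $a=1$ and there is no ladder. With two, $a=1$ and these two form a ladder.
\end{proof}

Longer ladders do matter. Let $N\geq5$, let one object have the tier $\{1,2,3\}$ and another the tier $\{2,3\}$, and let all other tiers be singletons. The index is $N-1$. It becomes $N$ if a third object is given the tier $\{2,3\}$.

\section{Problem-Specific Auditability}\label{sec:specific}

\subsection{Common Tiers}

Let $\varphi$ have common tiers, of lengths $n_1,n_2,\dots$. Fix a problem, a stable deviation $\omega$ and a group $I$. The \textbf{level} of an object is the tier in which its holder ranks it. An object is \textbf{outside} if its holder is not in $I$. Define $G_I$ like $G$, but counting only the envy of members of $I$.

Stability implies that every arrow $o\to o'$ of $G$ or $G_I$ satisfies
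\begin{equation}\label{eq:level}
\text{level of }o\ \leq\ \text{tier in which }h(o')\text{ ranks }o\ \leq\ \text{level of }o'.
\end{equation}
So all objects on a cycle have the same level $t$, and $n_t\geq2$. For each $t$, define:
\begin{itemize}
\item $c_t$, the number of cycles of level $t$ in $G_I$;
\item $A_t$, the set of outside objects that no member of $I$ envies in a tier earlier than $t$;
\item $B_t$, the set of objects in $A_t$ whose path in $G_I$ does not run into a cycle of level $t$.
\end{itemize}
If $t$ is the last tier, $A_{t+1}$ consists of the outside objects that no member envies. The group can compute all of this from its own reports and assignments in polynomial time.

\begin{theorem}\label{thm:common}
Let $\varphi$ have common tiers and let $\theta$ be any problem.
\begin{enumerate}
\item A group detects a stable deviation if and only if, for some $t$ with $c_t>0$,
\begin{equation}\label{eq:test}
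B_t=\emptyset\qquad\text{or}\qquad c_t>(n_t-1)|A_t|+|A_{t+1}|.
\end{equation}
\item For every $k\geq2$, $\#\varphi^\theta\leq k$ if and only if each stable allocation other than $\varphi(\theta)$ has a group of at most $k$ individuals that passes this test.
\end{enumerate}
\end{theorem}

For a pair, the test says that each of the two envies the other's object and that together they envy every other object. This is the definition of ``sufficiently undesirable'' in \citet{GM}. The second alternative in \eqref{eq:test} matters only for larger groups. It says that the remaining individuals have too few positions on their lists to interfere with every cycle. It plays no role under DA.

\begin{proposition}\label{prop:DA}
Under DA, a group $I$ detects a stable deviation if and only if $G_I$ has a cycle and the path in $G_I$ of every outside object runs into a cycle. In particular, $h(o)$ is essential whenever the path of $o$ in $G$ ends at an unenvied object.
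\end{proposition}

\begin{proof}
There is one tier. If $B_1\neq\emptyset$, then $c_1\leq N/2\leq(N-1)|A_1|$, which gives the first claim. For the second, let $I$ contain everyone but $h(o)$. The path of $o$ in $G$ never returns to $o$, so it is also the path of $o$ in $G_I$.
\end{proof}

\subsection{Complexity}

Once the stable allocations are known, the condition of \citet{GM} for index two is easy to check for any DA-representable mechanism. Unless $\mathrm P=\mathrm{NP}$, there is no such condition for index three.

\begin{theorem}\label{thm:hard}
Given object-specific tiers and a problem $\theta$, it is coNP-hard to decide whether $\#\varphi^\theta\leq3$. This holds even if $\theta$ has exactly two stable allocations and both are given. It is also coNP-hard to decide whether three given individuals detect a given deviation.
\end{theorem}

With common tiers each group is easy to test, but a smallest detecting group can still be hard to find.

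\begin{proposition}
Computing $\#DA^\theta$ is NP-hard.
\end{proposition}

\begin{proof}
Take an instance of Set Cover in which every element lies in some set. Create an object for each element $e$ and each set $S$, and two objects $y,z$. Fix an allocation $\omega$ and give each holder the highest score at her own object. The list of $h(e)$ is $(e)$. The list of $h(S)$ is the elements of $S$ followed by $S$. The list of $h(y)$ is all the sets followed by $z,y$, and the list of $h(z)$ is $(y,z)$.

Every stable allocation gives $e$ to $h(e)$, and hence $S$ to $h(S)$. So $\omega$, whose only cycle is $y\leftrightarrow z$, is the only stable deviation. By Proposition~\ref{prop:DA}, a group detects it exactly when it contains $h(y)$, $h(z)$ and, for each $e$, either $h(e)$ or some $h(S)$ with $e\in S$. Since $h(e)$ can be replaced by such an $h(S)$, the index is two plus the size of a smallest cover.
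\end{proof}

\subsection{Random Problems}

\begin{theorem}\label{thm:random}
Let the rankings of the individuals and the score orders at the objects be independent and uniformly random. For every $\epsilon>0$ there is a constant $M$ such that, for all $N$,
\[
\Pr\big(\#DA^\theta\geq N-M\big)\geq1-\epsilon .
\]
\end{theorem}

At the DA allocation every path in $G$ ends at an unenvied object. The proof finds a stable deviation that disturbs only a bounded number of these paths. By Proposition~\ref{prop:DA}, the holders of all other objects are essential.

\section{Concluding Remarks}\label{sec:end}

The worst-case index of a DA-representable mechanism is determined, up to one unit, by its first critical position. A small index therefore requires the mechanism to resemble IA at all but the last few positions. With object-specific tiers we have not given an explicit formula for the index at a fixed problem, and Theorem~\ref{thm:hard} limits what such a formula could achieve. Our results use unit capacities and equal numbers of individuals and objects. Markets with spare seats remain to be studied, as does the limiting distribution of $N-\#DA^\theta$.

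\appendix

\section{Omitted Proofs}

Whether $\omega$ is stable, and what its graph is, depend on a ranking only through its list. The constructions below therefore specify only lists. Unspecified scores are arbitrary and distinct.

\subsection{Proof of Theorem~\ref{thm:worst}}

A critical position is at most $N-1$. If $a$ exists and there is no ladder, then $|F(a,a+1)|\leq1$, so $F(a,a+2)\neq\emptyset$ and $a\leq N-2$. The claimed index is thus always at least two. By \eqref{eq:index}, only stable deviations matter.

\paragraph{Part 1: The upper bound.}
Let $\omega$ be a stable deviation at $\theta$ and let $C$ be a cycle of $G$. For $o\in C$, let $s_o$ be the first position of the tier of $o$ in which $h(o)$ ranks it. Let $m=\min_{o\in C}s_o$, attained at $y$. Call a problem \emph{admissible} if the holders of $C$ report as in $\theta$ and $\omega$ is stable. The problem $\theta$ is admissible. By stability,
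\begin{equation}\label{eq:key}
\text{in an admissible problem, objects of $C$ are envied only at positions}\geq m.
\end{equation}
Since $h(y)$ envies an object of $C$, she ranks $y$ after position $m$. Hence $y\in F(m,m+1)$. Let $x_1,\dots,x_m$ be the first $m$ objects on her list. She envies all of them, and $x_l\notin C$ for $l<m$ by \eqref{eq:key}.

Call $l\leq m$ \emph{closed} if $x_l\notin F(l,m+1)$. If $l$ is closed, then in every admissible problem $h(x_l)$ ranks $x_l$ at a position at most $m$, since otherwise $h(y)$ would beat her. By \eqref{eq:key}, she envies no object of $C$. Applied to $\theta$, this shows that $x_l\notin C$.

Consider the group of all individuals except the $h(x_l)$ with $l$ closed. It contains the holders of $C$, so an explanation for it would be admissible. No omitted individual would envy an object of $C$, and $C$ would remain a cycle. Hence there is no explanation, and
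\begin{equation}\label{eq:closed}
d(\omega,\theta)\leq N-|\{l\leq m:l\text{ is closed}\}|.
\end{equation}

Every $l\leq m$ that is not closed is critical. Indeed, $x_l\in F(l,l+2)$ if $l<m$, and $x_m,y\in F(m,m+1)$ if $l=m$. Position $m$ is critical even when it is closed. In that case $x_m\notin C$, so $h(y)$ envies an object of $C$ at a position at least $m+1$, and $y\in F(m,m+2)$.

Consequently, if no position is critical, there are no stable deviations and $\#\varphi=2$. Otherwise $a\leq m$, and $1,\dots,a-1$ are closed. Then \eqref{eq:closed} gives $d(\omega,\theta)\leq N-a+1$.

Now suppose there is no ladder. If some $l$ with $a\leq l\leq m$ is closed, \eqref{eq:closed} gives $d(\omega,\theta)\leq N-a$. If none is, then $x_a,\dots,x_m,y$ can fail to be a ladder only because $m>a$ and $m\geq N-2$. In this case omit $h(x_1),\dots,h(x_a)$, none of whom holds an object of $C$, and suppose the remaining group has an explanation. It is admissible and must change an arrow of $C$. Since $1,\dots,a-1$ are closed, $h(x_a)$ envies an object of $C$. By \eqref{eq:key}, she then envies the first $m-1$ objects on her list, and these lie outside $C\cup\{x_a\}$. The objects of $C\cup\{x_a\}$ are envied too. So at least $m+2\geq N$ objects are envied. Every object therefore has an arrow, and the graph has a cycle, a contradiction. Thus $d(\omega,\theta)\leq N-a$.

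\paragraph{Part 2: The lower bound with a ladder.}
Let $x_a,\dots,x_m,y$ be a ladder and write $z=x_m$. Choose further distinct objects $x_1,\dots,x_{a-1}$, which is possible because $m+1\leq N$. If $m>a$, choose two more objects $w,w'$, which is possible because $m+3\leq N$. Fix an allocation $\omega$ and take the lists
\[
\begin{array}{ll}
h(y): & x_1,\dots,x_{m-1},\,z,\,y\\
h(z): & x_1,\dots,x_{m-1},\,y,\,z\\
h(w): & x_1,\dots,x_{m-1},\,w\qquad(\text{only if }m>a).
\end{array}
\]
Everyone else ranks her own object first. Each holder has the highest score at her own object. If $m>a$, then $h(w)$ has the second highest score at $x_1,\dots,x_{m-1}$. Since $y,z\in F(m,m+1)$, the allocation $\omega$ is stable. It has the cycle $y\leftrightarrow z$, so it is a deviation.

We show that everyone except $h(x_1),\dots,h(x_{a-1})$ is essential. Recall that an object can lie on a cycle only if it is envied and its holder envies something.
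\begin{itemize}
\item If $h(y)$ ranks $y$ first, then $\omega$ stays stable, $z$ is unenvied, and no cycle remains. The case of $h(z)$ is symmetric.
\item Let $o\notin\{x_1,\dots,x_{m-1},y,z\}$. Give $h(o)$ the list $x_1,\dots,x_{m-1},y,o$ and the second highest score at $y$. Then $\omega$ stays stable. Only $y$ and $z$ could lie on a cycle, but $z\to y\to o$ and $o$ is unenvied.
\item Let $a\leq l<m$. Give $h(x_l)$ the list
\[
x_1,\dots,x_{l-1},\,w',\,x_{l+1},\dots,x_{m-1},\,y,\,x_l
\]
and the second highest score at $y$. She now ranks $x_l$ at position $m+1$, and it is envied only at position $l$. As $x_l\in F(l,m+1)$, the allocation stays stable. Only $y$, $z$ and $x_l$ could lie on a cycle, but $z\to y\to x_l\to w$ and $w$ is unenvied.
\end{itemize}
Hence $\#\varphi\geq N-a+1$.

\paragraph{Part 3: The lower bound without a ladder.}
Take $y\in F(a,a+2)$ and further distinct objects $x_1,\dots,x_a,z$. Use the lists
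\[
h(y):\ x_1,\dots,x_a,\,z,\,y
\qquad\qquad
h(z):\ x_1,\dots,x_{a-1},\,y,\,z .
\]
Everyone else ranks her own object first, and each holder has the highest score at her own object. Both lists have $z$ at position $a+1$, and they have $y$ in the same tier. So $\omega$ is a stable deviation with the cycle $y\leftrightarrow z$. As in Part 2, $h(y)$ and $h(z)$ are essential. So is $h(o)$ for each $o\notin\{x_1,\dots,x_a,y,z\}$, by giving her the list $x_1,\dots,x_{a-1},y,o$ and the second highest score at $y$. Hence $\#\varphi\geq N-a$. \qed

\subsection{Proof of Theorem~\ref{thm:common}}

The second statement follows from the first and \eqref{eq:index}. For the first, we show that $I$ has an explanation if and only if every $t$ with $c_t>0$ satisfies
\begin{equation}\label{eq:neg}
B_t\neq\emptyset\qquad\text{and}\qquad c_t\leq(n_t-1)|A_t|+|A_{t+1}|.
\end{equation}

\paragraph{Part 1: An explanation implies \eqref{eq:neg}.}
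Let $\theta'$ be an explanation, with graph $G'$, and measure levels at $\theta'$. Then \eqref{eq:level} holds for both $G_I$ and $G'$. Each arrow of $G_I$ either belongs to $G'$ or is replaced by an arrow to an outside object. By stability, an outside object of level at least $t$ lies in $A_t$.

Fix $t$ with $c_t>0$. Since $G'$ has no cycle, each cycle of level $t$ in $G_I$ contains an object $o$ whose arrow is replaced by an arrow to some outside object $x$. At $o$, the priority of $h(x)$ lies between those of two members who both rank $o$ in tier $t$. So $h(x)$ envies $o$ in tier $t$, and $x$ has level at least $t$. If its level is $t$, then $x\in A_t$ and $h(x)$ envies at most $n_t-1$ objects in tier $t$. If its level is higher, then $x\in A_{t+1}\subseteq A_t$ and she envies $n_t$ of them. The cycles are disjoint, so the inequality in \eqref{eq:neg} follows.

Suppose $B_t=\emptyset$. Let $U$ be the set of objects of level $t$ whose path in $G_I$ runs into a cycle of level $t$. It is nonempty. Take $o\in U$, with arrow $o\to o'$ in $G_I$. By \eqref{eq:level}, $o'\in U$ and $h(o')$ ranks $o$ in tier $t$. If $G'$ replaces this arrow by $o\to x$, then, as above, $x$ has level at least $t$ and lies in $A_t$. Since $x\notin B_t$, its path in $G_I$ runs into a cycle of level $t$. By \eqref{eq:level} its level is exactly $t$, so $x\in U$. Thus every object of $U$ has an arrow into $U$ in $G'$. This gives a cycle, a contradiction.

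\paragraph{Part 2: Condition \eqref{eq:neg} yields an explanation.}
\emph{Step 1: Assigning the cycles.} Fix $t$ with $c_t>0$. Give $x\in A_t$ the capacity $n_t$ if $x\in A_{t+1}$, and $n_t-1$ otherwise. The capacities are positive and sum to at least $c_t$.

Order $A_t$ as $x^1,x^2,\dots$ with $x^1\in B_t$. Number the cycles of level $t$ in the order in which they first appear on the paths in $G_I$ of $x^2,x^3,\dots$, and number the remaining ones last. A cycle of level $t$ reached from $x^j$ then has a number at most $j-1$. Assign the cycles in numerical order to $x^1,x^2,\dots$, filling each capacity before moving on. The cycles assigned to $x^j$ have numbers at least $j$. We have obtained the following property.
\begin{quote}
$(*)$ If the path of $x$ in $G_I$ runs into a cycle of level $t$, that cycle has a smaller number than every cycle of level $t$ assigned to $x$.
\end{quote}
Do this for every $t$, and choose one object on each cycle as its \emph{target}.

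\emph{Step 2: The reports.} Let $x$ be outside. Give $h(x)$ the highest score at $x$. If no cycle is assigned to $x$, she ranks $x$ first. Otherwise let $u$ be the highest level of a cycle assigned to $x$, and let $j\in I$ hold an object on that cycle. Individual $j$ envies every object in her first $u-1$ tiers. None of these is $x$, because $x\in A_u$.

Build the list of $h(x)$ tier by tier. In tier $t<u$, first place the targets of the cycles of level $t$ assigned to $x$. Fill the rest of the tier with \emph{fillers}, by which we mean objects from the first $t$ tiers of $j$ that are not yet on the list. There are enough, since those tiers contain as many objects as there are positions to fill up to the end of tier $t$. In tier $u$, place the targets of the cycles of level $u$ assigned to $x$, and then end the list with $x$.

No target has been used earlier as a filler, since by stability $j$ envies no object in a tier earlier than its level. The object $x$ falls in tier $u$, unless it has $n_u$ targets of level $u$. In that case it falls in tier $u+1$ and belongs to $A_{u+1}$.

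At each filler, give $h(x)$ a lower score than $j$, so that $j$ beats her. At each of her targets, the holder and the highest-priority envious member of $I$ rank the target in the same tier as she does. Give her a score between theirs.

\emph{Step 3: Verification.} Each outside object $x$ lies in $A_t$, where $t$ is its new level. So its holder beats every member of $I$ who envies it. Envy for a filler affects neither stability nor the runner-up, because an envious member of $I$ has higher priority. Envy for a target preserves stability and changes the runner-up. Hence $\omega$ is stable, and its graph $G'$ is $G_I$ with the arrow of each target redirected to the outside object to which its cycle was assigned.

Suppose $G'$ has a cycle. By \eqref{eq:level}, its objects have a common level $t$. It contains a target, because every cycle of $G_I$ does. Among the targets on it, take the one whose cycle in $G_I$ has the smallest number, and let its arrow lead to $x$. From $x$, the cycle of $G'$ follows arrows of $G_I$ until it meets a target. So the path of $x$ in $G_I$ runs into a cycle of level $t$ whose number is at least as large. This contradicts $(*)$. \qed

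\subsection{Proof of Theorem~\ref{thm:hard}}

We reduce from satisfiability of a formula in conjunctive normal form. We may assume that every variable occurs with both signs.

\paragraph{Step 1: A covering problem.}
Create a block of points for each literal, with one point for each of its occurrences, and a one-point block for each clause. Arrange the blocks on a line with two separator points after each, and number the points $1,\dots,K$. We define \emph{pieces}, each offering one or two intervals.
\begin{itemize}
\item The piece of a variable offers the blocks of its two literals.
\item The piece of an occurrence offers its own point and the point of its clause.
\item Each pair of separator points is offered by a piece of its own.
\end{itemize}
A \emph{cover} selects at most one interval from each piece and covers all points.

A cover exists if and only if the formula is satisfiable. Given a satisfying assignment, select the separators and the blocks of the true literals. Let the occurrences of true literals cover their clauses, and let the other occurrences cover their own points. Conversely, given a cover, make true the literals whose blocks are selected by the variable pieces. Each clause is covered by the piece of some occurrence. The point of that occurrence must then be covered by the piece of its variable, so its literal is true.

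\paragraph{Step 2: The mechanism and the problem.}
The objects are the pieces, together with $b_1,\dots,b_{K+2}$ and $x_0,w,y,z$. For each interval $[p,q]$ that a piece offers, the piece has the tier $\{p,\dots,q+2\}$. The separators make these tiers disjoint. Object $x_0$ has the tier $\{1,2\}$. Objects $y$ and $z$ have the tier $\{K+1,\dots,N\}$. All other tiers are singletons.

Fix an allocation $\omega$ and take the lists
\[
\begin{array}{ll}
h(y): & b_1,\dots,b_{K+2},\ \text{all pieces},\ z,\ y\\
h(z): & b_1,\dots,b_{K+2},\ \text{all pieces},\ y,\ z\\
h(w): & x_0,\ w.
\end{array}
\]
Everyone else ranks her own object first, and each holder has the highest score at her own object. Let $I=\{h(y),h(z),h(w)\}$.

In every stable allocation the individuals outside $I$ keep their objects, and then so does $h(w)$. The allocation $\omega$ is stable and has the cycle $y\leftrightarrow z$. So there are exactly two stable allocations, and $\omega$ is the only stable deviation.

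All members of $I$ are essential. Either of $h(y)$ and $h(z)$ removes the cycle by ranking her own object first. Individual $h(w)$ removes it by reporting the list $b_1,\dots,b_K,y,w$ with the second highest score at $y$. Therefore $\#\varphi^\theta=3$ if $I$ detects $\omega$, and $\#\varphi^\theta>3$ otherwise. It remains to show that $I$ has an explanation if and only if there is a cover.

\paragraph{Step 3: From a cover to an explanation.}
Put $q_0=0$. While $q_{j-1}<K$, let $x_j$ be a piece whose selected interval $[p_j,q_j]$ contains $q_{j-1}+1$. This gives distinct pieces $x_1,\dots,x_k$ with $q_k=K$. Put $x_{k+1}=y$. For $0\leq j\leq k$, give $h(x_j)$ the list
\[
b_1,\dots,b_{q_j},\ x_{j+1},\ x_j
\]
and the second highest score at $x_{j+1}$. She ranks $x_{j+1}$ in the same tier as its holder does. Individuals $h(y)$ and $h(z)$ rank the pieces after position $K+2$. So $\omega$ is stable, and
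\[
z\to y\to x_k\to\dots\to x_0\to w,
\]
where $w$ is unenvied. The holders of all other objects envy nothing, so there is no cycle.

\paragraph{Step 4: From an explanation to a cover.}
The members of $I$ envy every object but $w$, so in an explanation the path of $y$ ends at $w$. Its last arrow is $x_0\to w$, because $h(w)$ envies only $x_0$. From its last visit to $\{y,z\}$ onward, write the path as $x_{k+1}\to x_k\to\dots\to x_0\to w$. The objects $x_0,\dots,x_k$ are distinct and outside. Let $\pi_j$ be the position at which $h(x_j)$ ranks $x_j$.

By stability, $\pi_0\leq2$. Also $\pi_k\geq K+2$, since $y$ and $z$ can be envied only at positions at least $K+1$. Take a point $l$, and let $j$ be the first index with $\pi_j\geq l+2$. Then $j\geq1$, and $h(x_{j-1})$ envies $x_j$ at a position at most $\pi_{j-1}-1\leq l$. By stability, the tier of $x_j$ that contains $\pi_j$ also contains $l$, $l+1$ and $l+2$. So $x_j$ is a piece, and this tier comes from an interval that contains $l$. These intervals form a cover, because each $x_j$ contributes only the tier containing $\pi_j$. \qed

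\subsection{Proof of Theorem~\ref{thm:random}}

We use three known results. ``With high probability'' means with probability tending to one.
\begin{itemize}
\item The expected number of stable allocations is asymptotic to $e^{-1}N\ln N$ \citep{P89}.
\item With high probability, every individual ranks her DA object at a position $O(\ln^2N)$ \citep{P92}.
\item Suppose a function of $N$ independent variables changes by at most $b$ when one variable changes. Then it differs from its mean by more than $s$ with probability at most $2\exp(-2s^2/(Nb^2))$ \citep{Mc}.
\end{itemize}
We apply the last with $s=N^{2/3}$, and call a probability of $\exp(-\Omega(N^{1/3}))$ \emph{negligible}. Integers $K,L\geq2$ are fixed while $N\to\infty$, and $\lambda=\ln^3N$.

Generate the problem from independent uniform variables $u_{io},v_{io}\in[0,1]$. Individual $i$ prefers objects with smaller $u_{io}$, and $r_{io}=-v_{io}$. Given an allocation, let $\alpha_o=v_{h(o)o}$. Let $\beta_o$ be the least $v_{io}$ among the individuals who envy $o$, with $\beta_o=1$ if there are none. Stability means that $\alpha_o<\beta_o$ for all $o$. Call $o$ \emph{heavy} if it lies on the paths of more than $K$ objects, counting itself. Put
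\[
Y=\sum_o\alpha_o,\qquad W=\sum_o\beta_o,\qquad W_K=\sum_{o\text{ heavy}}\beta_o .
\]

\paragraph{Step 1: The DA allocation.}
We claim that there are absolute constants $c,C>0$, and numbers $\delta_K$ tending to zero as $K\to\infty$, such that with high probability the DA allocation satisfies
\begin{equation}\label{eq:good}
Y\geq cN/\lambda,\qquad W\leq CY,\qquad W_K\leq\delta_KY .
\end{equation}

For an allocation $\omega$, let $\xi_i=u_{i\omega(i)}$ and $X=\sum_i\xi_i$. Call $\xi$ \emph{regular} if $\max_i\xi_i\leq\lambda/N$ and $X\geq1/2$. In that case $X\leq\lambda$. At the DA allocation, $\xi$ is regular with high probability. The first condition follows from the bound on positions, because by the Chernoff bound every $i$ has at least $\lambda/2$ objects with $u_{io}\leq\lambda/N$. The second holds because $X\geq\sum_i\min_ou_{io}$, and this sum tends to one in probability.

Fix $\omega$ and condition on a regular $\xi$. The estimates below are uniform in $\xi$. For $0\leq t<1$,
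\[
Q_o(t):=\Pr(\beta_o>t)=\prod_{i\neq h(o)}(1-\xi_it)=(1+o(1))e^{-Xt}.
\]
Now condition also on the stability of $\omega$. This imposes one condition on the variables of each object, so the variables of different objects remain independent. With $Z_o=\int_0^1Q_o(t)\,dt$, we have
\[
\mathbb E\alpha_o=\frac1{Z_o}\int_0^1tQ_o(t)\,dt,\qquad
\mathbb E\beta_o^2=\frac1{Z_o}\int_0^13t^2Q_o(t)\,dt,
\]
and, for $i\neq h(o)$,
\[
\Pr(i\text{ is the runner-up of }o)=\frac1{Z_o}\int_0^1\frac{t\,\xi_iQ_o(t)}{1-\xi_it}\,dt .
\]
Since $X\geq1/2$, we get $\mathbb E\alpha_o=\Theta(1/X)$ and $\mathbb E\beta_o^2=O(1/X^2)$, with absolute constants. Since $X\int_0^1te^{-Xt}dt\leq\int_0^1e^{-Xt}dt$, the last probability is at most $(1+o(1))\xi_i/X$.

To test whether $o$ is heavy, search backwards from $o$. At each step, take an object already found and reveal which objects not yet found point to it. Stop when more than $K$ have been found. This takes at most $K$ steps, and $\max_i\xi_i/X=o(1)$. So at each step the objects not yet found point to the current object $\omega(i)$ independently, each with conditional probability at most $p_i=(1+\eta)\xi_i/X$, where $\eta=o(1)$. The search is therefore dominated by the following branching process: a particle of type $\omega(i)$ has, independently for each object, a child of that type with probability $p_i$.

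Start this process from a uniformly random type. Generation $n$ has expected size $(1+\eta)^n$. Let $q_n$ be the probability that it is nonempty. Using $\max_ip_i=o(1)$ and then concavity,
\[
q_{n+1}\leq\frac1N\sum_i\Big(1-e^{-(1+o(1))Np_iq_n}\Big)\leq1-e^{-q_n}+o(1).
\]
Hence $q_n\leq\gamma_n+o(1)$, where $\gamma_0=1$ and $\gamma_{n+1}=1-e^{-\gamma_n}$. This sequence tends to zero. Take $n=\lfloor\sqrt K\rfloor$ and apply Markov's inequality to generations $0,\dots,n-1$. The expected fraction of heavy objects is then at most $\epsilon_K+o(1)$, where $\epsilon_K=\gamma_n+n/K$ tends to zero as $K\to\infty$. With the Cauchy--Schwarz inequality we obtain, for large $N$,
\[
\mathbb EY=\Theta(N/X),\qquad\mathbb EW=O(N/X),\qquad\mathbb EW_K=O(\sqrt{\epsilon_K}\,N/X).
\]

Adding an arrow can make at most $K$ objects heavy. Only objects on the path following that arrow are affected, and all but the first $K$ of them were heavy already. So changing the variables of one object changes each of $Y$, $W$ and $W_K$ by at most $2K+1$. Since $N^{2/3}=o(N/X)$, condition \eqref{eq:good} holds, with $\delta_K=O(\sqrt{\epsilon_K})$, except with negligible conditional probability.

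Finally, sum over $\omega$. The expected number of stable allocations that have a regular $\xi$ and violate \eqref{eq:good} is at most $O(N\ln N)$ times a negligible quantity. This proves the claim.

\paragraph{Step 2: A short rotation.}
Return to the original distribution. Condition on all applications made during DA and on the values $v_{io}$ for those applications. This determines $\mu=DA(\theta)$, its graph, and its values $\alpha_o,\beta_o$. From now on, these symbols, $h$ and ``heavy'' refer to $\mu$. Assume that \eqref{eq:good} holds and that no list is longer than $\lambda$.

Let $U_i$ be the set of objects that $i$ ranks below $\mu(i)$. Her order on $U_i$ and her values $v_{io}$ for $o\in U_i$ are still uniform and independent, also across individuals. Call $o\in U_i$ a \emph{hit} for $i$ if $v_{io}<\beta_o$, and a \emph{stop} if $v_{io}<\alpha_o$. Let $g(i)$ be her most preferred stop, if she has one. Let $H(i)$ be the set of her hits down to and including $g(i)$. Call $i$ \emph{bad} if $H(i)$ has more than $K$ elements or contains a heavy object.

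Except with negligible probability, her numbers of stops, hits and heavy hits are within $o(Y)$ of $Y$, $W$ and $W_K$. This remains true given that a particular object is a stop. Hence, uniformly over $i$ and $o\in U_i$,
\[
\Pr(g(i)=o)=(1+o(1))\,\alpha_o/Y .
\]
If there are $S$ stops, any given other object precedes all of them with probability $1/(S+1)$, whichever stop comes first. By Markov's inequality and \eqref{eq:good},
\[
\Pr(g(i)=o\text{ and }i\text{ is bad})\leq\rho_o:=\frac{\alpha_o}{Y}\Big(\mathbf 1[o\text{ is heavy}]+\frac CK+\delta_K+o(1)\Big).
\]
Since $\alpha_o<\beta_o$, we have $\sum_o\rho_o\leq2\delta_K+C/K+o(1)$.

A \emph{rotation} is a cycle of the map $o\mapsto g(h(o))$, and its \emph{members} are the holders of its objects. For $2\leq k\leq L$, the expected number of rotations of length $k$ is
\[
\frac{1+o(1)}k\sum\ \prod_{j=1}^k\frac{\alpha_{o_j}}Y ,
\]
where the sum is over sequences of distinct objects with $o_{j+1}\in U_{h(o_j)}$ for all $j$ modulo $k$. Without these restrictions the sum is one. Each restriction removes at most $\lambda/Y=o(1)$. So the expectation is $1/k+o(1)$.

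Two different potential rotations are independent if they are disjoint, and incompatible otherwise. The number of rotations of length at most $L$ therefore has variance at most its mean. The expected number of them with a bad member is at most $(1+o(1))L\sum_o\rho_o$. By Chebyshev's and Markov's inequalities, there is a rotation of length at most $L$ without a bad member, with probability at least
\begin{equation}\label{eq:prob}
1-\Big(\sum_{k=2}^L\frac1k\Big)^{-1}-L\Big(2\delta_K+\frac CK\Big)-o(1).
\end{equation}

\paragraph{Step 3: The deviation.}
Take such a rotation. Let $\omega$ give $g(i)$ to each member $i$ and agree with $\mu$ elsewhere. Each object on the rotation gets a holder with a higher score. A member $i$ newly envies only $\mu(i)$ and the objects between $\mu(i)$ and $g(i)$, and the latter are not stops. So $\omega$ is a stable deviation.

Let $R$ be the union of the sets $H(i)$ over the members. It contains the objects of the rotation, has at most $LK$ elements, and contains no heavy object. So all but at most $LK^2$ objects have paths at $\mu$ that avoid $R$.

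An object outside $R$ has the same runner-up at $\omega$ as at $\mu$, or stays unenvied. Its arrow changes only if it pointed to an object of the rotation. A path at $\mu$ that avoids $R$ is therefore also a path at $\omega$. It ends at an object that is unenvied at $\mu$, by Lemma~\ref{lem:cycle}, and hence also at $\omega$. By Proposition~\ref{prop:DA}, at least $N-LK^2$ individuals are essential for $\omega$.

Choose $L$ and then $K$ so that \eqref{eq:prob} exceeds $1-\epsilon/2$ for large $N$. The theorem then holds for all large $N$ with $M=LK^2$. Enlarging $M$ covers the finitely many remaining values of $N$. \qed

\end{document}
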